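\documentclass[twoside,a4paper,11pt,leqno]{amsart}

\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}{\mathbin{\lrcorner}}
\newcommand{\cupp}{\mathbin{\scriptstyle\sqcup}}
\newcommand{\Lap}{\square}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
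\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\repr}{repr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Harmonic forms and curved BGG sequences]{Harmonic forms and curved
Bernstein-Gelfand-Gelfand sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernstein-Gelfand-Gelfand sequence, parabolic geometry, Hodge
decomposition, cup product}

\begin{abstract}
We give a short proof of the theorem of Calderbank and Diemer on curved
Bernstein-Gelfand-Gelfand sequences and their cup product. It rests on a Hodge
decomposition of twisted differential forms, valid on any parabolic geometry,
in which the harmonic projection is a polynomial in a first order Laplacian.
The operators of the sequence come from the exterior derivative of harmonic
forms, and the cup product is the harmonic part of the wedge product. We also
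show that on a regular geometry this product is nonzero in every bidegree
allowed by the dimension.
\end{abstract}
\maketitle

\section*{Introduction}

The resolutions of Bernstein, Gelfand and Gelfand~\cite{BGG}, extended to
parabolic Verma modules by Lepowsky~\cite{Lep}, are dual to complexes of
invariant differential operators on generalized flag manifolds.
Baston~\cite{Baston} proposed curved analogues of these complexes, and \v Cap,
Slov\'ak and Sou\v cek~\cite{CSS} constructed them on all parabolic geometries.
Calderbank and Diemer~\cite{CD} then shortened the construction and found a
bilinear differential cup product on these ``BGG sequences''. They start from a
twisted exterior derivative $d$, the Lie algebra boundary operator $\delta$ and
the first order Laplacian $\Lap=\delta d+d\delta$. After inverting $\Lap$ on
the image of $\delta$ by a Neumann series, they assemble an operator which is a
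projection up to curvature terms, and develop a calculus for it.

The linear part of the theory has since been simplified several times. \v Cap
and Sou\v cek obtained splitting operators as polynomials in a curved Casimir
operator, and identified the BGG complex of the homogeneous model with an
eigenspace of this operator~\cite{CS1}; see also~\cite{CHJ}. In~\cite{CS2} they
wrote both the splitting operator and the inverse used in~\cite{CD} as
polynomials in $\delta d$. For flat geometries, Khavkine and
\v Silhan~\cite[\S4.3]{KS} sketch how two such polynomials, in $\delta d$ and in
$d\delta$, give a homotopy equivalence with the twisted deRham complex. Dave and
Haller~\cite{DH} work on filtered manifolds, with a differential projection onto
the generalized kernel of $\Lap$. There is also a short construction on domains
in $\R^n$, due to \v Cap and Hu~\cite{CH}, which does not aim at invariance.

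Our purpose is to prove the whole of the main theorem of~\cite{CD}, cup product
included, by a shorter route. From the work just described, and especially
from~\cite{CS1,CS2,KS}, we borrow the idea of finding a polynomial $p$ with
$p(0)=1$ and $p(\Lap)\delta=0$. We add two observations. The first is that this
one identity gives
\[
p(\Lap)\,(\delta d+d\delta)\,p(\Lap)=0,
\]
so that $\Pi=p(\Lap)^2$ is a true projection of all twisted forms onto
$\ker\Lap$, whatever the curvature. In the flat case the BGG complex is then
the subcomplex $\ker\Lap$, and the Leibniz rule just says that $\Pi$ commutes
with $d$. There is no need to construct an inverse, or to check that separate
splitting and projection operators are chain maps. The second observation is
that on \emph{all} functions from the Cartan bundle to $\im\delta$, equivariant
or not, $\Lap$ is a triangular matrix with constant positive diagonal. This
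produces $p$ without Weyl structures, associated graded bundles or Kostant's
Hodge decomposition, and it settles the claims about symbols without
semiholonomic jet modules.

Section~\ref{pg} fixes notation and states the theorem, section~\ref{tdr}
defines $d$, and section~\ref{bgg} contains the proof. We use only textbook
facts about semisimple Lie algebras, Cartan connections and deRham cohomology.
Section~\ref{curv} is supplementary. There we recover the curvature terms
of~\cite{CD}, extend the nonvanishing of the product to regular geometries, and
show that one clause of the theorem as printed in~\cite{CD}, concerning the
kernel of the first operator, requires flatness.

\section{Parabolic geometries and Lie algebra homology}\label{pg}

Let $\p$ be a parabolic subalgebra of a real semisimple Lie algebra $\g$. Let
$P$ be a Lie group with Lie algebra $\p$ which acts on $\g$ by automorphisms,
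inducing the adjoint actions of $P$ on $\p$ and of $\p$ on $\g$. A
\emph{$(\g,P)$-module} is a finite dimensional representation $\W$ of both $\g$
and $P$, such that the action $\g\otimes\W\to\W$ is $P$-equivariant and the two
actions of $\p$ agree. Complex algebras and modules are regarded as real ones.

We recall the structure theory that we need~\cite[Chapters VI, VII]{Knapp}.
There are a Cartan involution $\theta$ and an element $E=-\theta E$ such that
$\p=\g_0\oplus\m^*$, where $\m$, $\g_0$ and $\m^*$ are the sums of the positive,
zero and negative eigenspaces of $\ad E$. The Killing form identifies $\m^*$
with $(\g/\p)^*$ as a $P$-module. Put $\xi^\dagger=-\theta\xi$. Then the Killing
product of $\xi$ and $\chi^\dagger$ is an inner product on $\g$. Also $\W$ has an
inner product for which $\xi^\dagger$ is adjoint to $\xi$: take the real part of
a Hermitian product on $\W\otimes\mathbb{C}$ invariant under the compact real
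form determined by $\theta$. In particular $E$ is self-adjoint, and we call its
eigenvalues \emph{weights}. Fix an orthonormal basis $e_1,\ldots,e_n$ of $\m$
consisting of weight vectors. The dual basis $\eps^i=e_i^\dagger$ of $\m^*$ is
orthonormal and has negative weights.

\subsection*{Homology}
On $C=\Lambda\m^*\otimes\W$ we have the usual boundary operator of $\m^*$ and
coboundary operator of $\m$:
\begin{align*}
\delta(\beta\otimes w)&=\sum_i(e_i\inner\beta)\otimes\eps^i\cdot w
+\sum_{i<j}[\eps^i,\eps^j]\wedge(e_j\inner e_i\inner\beta)\otimes w,\\
d_\m(\beta\otimes w)&=\sum_i(\eps^i\wedge\beta)\otimes e_i\cdot w
-\sum_{i<j}\eps^i\wedge\eps^j\wedge([e_i,e_j]\inner\beta)\otimes w.
\end{align*}
Both preserve weights. We have $\delta^2=0$, and $\delta$ is $P$-equivariant
because it involves only the bracket of $\m^*$ and its action on $\W$. Hence
$B=\im\delta$, $Z=\ker\delta$ and the homology $H=Z/B$ are $P$-modules, graded by
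degree. Contraction with $v\in\m$ is adjoint to exterior multiplication by
$v^\dagger$, and $[e_i,e_j]^\dagger=-[\eps^i,\eps^j]$. Comparing the two formulae
term by term therefore gives Kostant's relation~\cite{Kostant}
\begin{equation}\label{adj}
d_\m=\delta^*.
\end{equation}

\subsection*{Geometry}
A \emph{parabolic geometry} of type $(\g,P)$ on an $n$-manifold $M$ is a
principal $P$-bundle $\cG\to M$ with a Cartan connection: a $P$-equivariant
$1$-form $\eta\colon T\cG\to\g$ which is an isomorphism at each point and
restricts to the canonical isomorphism with $\p$ on vertical vectors. Write
$\nabla_\xi$ for differentiation along $\eta^{-1}(\xi)$, and $\nabla_i$ for
$\nabla_{e_i}$. The curvature function $\kappa$ is defined by
\begin{equation}\label{ricci}
[\nabla_\xi,\nabla_\chi]=\nabla_{[\xi,\chi]}-\nabla_{\kappa(\xi,\chi)},
\end{equation}
and vanishes when $\xi\in\p$. The geometry is \emph{flat} if $\kappa=0$. For
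example, any $\m$-valued coframe $\omega$ on $M$ defines a geometry by
\begin{equation}\label{model}
\cG=M\times P,\qquad \eta_{(x,g)}=\Ad_g^{-1}\omega_x+g^{-1}dg.
\end{equation}
This is flat if $\omega$ is the Maurer-Cartan form of a group with Lie algebra
$\m$, so flat geometries of every type exist.

Sections of an associated bundle are identified with $P$-equivariant functions
$f$ on $\cG$. For such $f$, the derivative $\nabla f$ is again equivariant, and
\begin{equation}\label{vert}
\nabla_\xi f+\xi\cdot f=0\qquad(\xi\in\p).
\end{equation}
Consequently $\nabla_\xi+\xi\cdot{}$ defines a connection on
$W=\cG\times_P\W$, the \emph{twistor connection}, whose parallel sections are
called \emph{twistors}. The $W$-valued differential forms on $M$ make up the
space $\Omega=\Cinf(\cG,C)^P$, on which $\delta$ acts pointwise. We write
$H_k(W)$ for the bundle associated to the degree $k$ part of $H$, and $[z]$ for
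the section determined by a \emph{cycle}, that is, by a form $z$ with
$\delta z=0$.

\begin{defn}
For a word $I=(i_1,\ldots,i_r)$ put $\nabla_I=\nabla_{i_1}\cdots\nabla_{i_r}$. A
linear or bilinear differential operator between associated bundles is
\emph{universal} if it is given on $\cG$ by a finite sum
\[
\alpha\mapsto\sum A_I(\nabla_I\alpha)\qquad\text{or}\qquad
(\alpha,\beta)\mapsto\sum A_{IJ}(\nabla_I\alpha,\nabla_J\beta),
\]
where the $A$'s are constant linear or bilinear maps, the same for all
geometries of type $(\g,P)$.
\end{defn}
The symbol of such an operator is read off from the longest terms, by replacing
each $\nabla_i$ with the $i$th component of a covector, and so it depends only on
the algebraic data. This is the sense in which symbols are independent of the
geometry in~\cite[Appendix]{CD}, where $(\nabla_I\alpha)_I$ appears as the
semiholonomic jet of $\alpha$.

\subsection*{The Main Theorem}
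The following is~\cite[Theorem 3.6]{CD}. Its first part goes back to~\cite{CSS}.

\begin{thm}\label{main}
Let $(M,\eta)$ be a parabolic geometry of type $(\g,P)$.
\begin{enumerate}
\item For every $(\g,P)$-module $\W$ there are natural, universal differential
operators
\[
\Cinf(H_0(W))\xrightarrow{\cD_0}\Cinf(H_1(W))\xrightarrow{\cD_1}
\Cinf(H_2(W))\xrightarrow{\cD_2}\cdots
\]
such that $a\mapsto[a]$ embeds the twistors in $\ker\cD_0$. If $M$ is flat, this
embedding is an isomorphism, and the sequence is a locally exact complex which
computes the cohomology of $M$ with coefficients in the sheaf of twistors.
\item For every nonzero map of $(\g,P)$-modules
$\phi\colon\W_1\otimes\W_2\to\W_3$ there are natural, universal bilinear
differential operators
\[
\cupp\colon\Cinf(H_k(W_1))\times\Cinf(H_\ell(W_2))\to\Cinf(H_{k+\ell}(W_3)),
\]
nontrivial whenever $k+\ell\leq n$, which for $k=\ell=0$ extend the pairing of
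twistors by $\phi$. If $M$ is flat, then
\[
\cD_{k+\ell}(\alpha\cupp\beta)=(\cD_k\alpha)\cupp\beta
+(-1)^k\alpha\cupp(\cD_\ell\beta),
\]
and $\cupp$ induces the cup product on cohomology.
\end{enumerate}
\end{thm}

Two points in the statement need comment. First, in~\cite{CD} the isomorphism
between twistors and $\ker\cD_0$ is printed before flatness is assumed. It is
false in that generality, as section~8 of that paper indicates; we give
counterexamples and the curved replacement in section~\ref{curv}. Second,
``nontrivial'' means that $\cupp$ is not the zero natural operator, so that its
universal formula is nonzero. We prove this by showing that it is nonzero on each
flat geometry, and extend this to each regular geometry in
Proposition~\ref{reg}. We do not assert it for each individual irregular one.

\section{The twisted deRham sequence}\label{tdr}

We use the operator called $d^\eta$ in~\cite{CD}. It is quickest to define it by
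the formula for the coboundary operator of $\g$; compare~\cite[\S4]{CS2}. Regard
the values of $s\in\Omega^k$ as alternating maps $\g^k\to\W$ which vanish when an
argument lies in $\p$, and put
\begin{equation}\label{CE}
\begin{split}
(ds)(\xi_0,\ldots,\xi_k)={}&\sum_i(-1)^i(\nabla_{\xi_i}+\xi_i\cdot{})
\bigl(s(\xi_0,\ldots,\hat\xi_i,\ldots,\xi_k)\bigr)\\
&+\sum_{i<j}(-1)^{i+j}
s([\xi_i,\xi_j],\xi_0,\ldots,\hat\xi_i,\ldots,\hat\xi_j,\ldots,\xi_k).
\end{split}
\end{equation}
Given $\phi$ as in the theorem, $a\wedge b$ will denote the wedge product of
forms with values in $W_1$ and $W_2$, followed by $\phi$.

\begin{prop}[\textsl{Exterior derivative}]\label{ext}
The operator $d$ maps $\Omega^k$ to $\Omega^{k+1}$, is the twistor connection for
$k=0$, and satisfies
\begin{equation}\label{d}
d=\delta^*+\sum_i\eps^i\wedge\nabla_i.
\end{equation}
Also $d(a\wedge b)=da\wedge b+(-1)^ka\wedge db$ for $a$ of degree $k$. If $M$ is
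flat, then the twistor connection is flat and $(\Omega,d)$ is its deRham complex.
\end{prop}
\begin{proof}
Every ingredient of~\eqref{CE} is $P$-equivariant, hence so is $ds$. If
$\xi_0\in\p$, only the terms with $i=0$ survive. They add up to
$(\nabla_{\xi_0}s+\xi_0\cdot s)(\xi_1,\ldots,\xi_k)$, where $\xi_0$ now acts on
$C$, and this is zero by~\eqref{vert}. Thus $ds\in\Omega^{k+1}$. Taking all
arguments in $\m$ and using~\eqref{adj} gives~\eqref{d}. The Leibniz rule holds
for $d_\m$ and for each $\eps^i\wedge\nabla_i$, and therefore for $d$.

If $\kappa=0$, then $\xi\mapsto\nabla_\xi+\xi\cdot{}$ preserves brackets, so the
twistor connection is flat. Moreover
$[\eta^{-1}(\xi),\eta^{-1}(\chi)]=\eta^{-1}[\xi,\chi]$, so~\eqref{CE} is the
usual formula for the exterior covariant derivative, evaluated on the vector
fields $\eta^{-1}(\xi_i)$.
\end{proof}

\section{The BGG sequence and cup product}\label{bgg}

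Formula~\eqref{d} defines $d$ on all smooth functions $\cG\to C$, and on this
larger space we set
\[
\Lap=\delta d+d\delta.
\]
This operator preserves degrees, maps $\Omega$ to itself, and commutes with
$\delta$. Call $a\in\Omega$ \emph{harmonic} if $\Lap a=0$, and let $\cH$ be the
space of harmonic forms.

\begin{lemma}\label{poly}
There is a polynomial $p$ with $p(0)=1$, independent of the geometry, such that
$p(\Lap)$ annihilates every smooth function $\cG\to B$.
\end{lemma}
\begin{proof}
The self-adjoint operator $\delta\delta^*$ preserves weights, and is positive
definite on $B=(\ker\delta^*)^\perp$. So $B$ has a basis $b_1,\ldots,b_N$ of
weight vectors, in order of increasing weight, with
$\delta\delta^*b_j=\lambda_jb_j$ and $\lambda_j>0$. Since $\delta b_j=0$, for any
$f\in\Cinf(\cG)$ we have
\[
\Lap(fb_j)=\delta d(fb_j)
=\lambda_jfb_j+\sum_i(\nabla_if)\,\delta(\eps^i\wedge b_j).
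\]
Each $\delta(\eps^i\wedge b_j)$ lies in $B$ and has lower weight than $b_j$.
Hence $\id-\Lap/\lambda_j$ sends functions with values in the span of
$b_1,\ldots,b_j$ to functions with values in the span of $b_1,\ldots,b_{j-1}$.
Take $p(t)=\prod_j(1-t/\lambda_j)$.
\end{proof}

Now put $\Pi=p(\Lap)^2$. Since $p(0)=1$, there is a polynomial $G$ in $\Lap$ with
\begin{equation}\label{green}
\id-\Pi=\Lap G=G\Lap.
\end{equation}

\begin{prop}[\textsl{Hodge decomposition}]\label{hodge}
On any parabolic geometry, $\Omega=\cH\oplus\Lap\Omega$ and $\Pi$ is the
projection onto $\cH$. Harmonic forms are cycles, and $a\mapsto[a]$ is an
isomorphism $\cH^k\to\Cinf(H_k(W))$.
\end{prop}
\begin{proof}
By the lemma $\delta p(\Lap)=p(\Lap)\delta=0$, and so
\[
\Lap\Pi=\Pi\Lap=p(\Lap)(\delta d+d\delta)p(\Lap)=0.
\]
Together with~\eqref{green} this proves the first assertion. A harmonic form
$a=\Pi a$ is a cycle because $\delta\Pi=0$, and if $[a]=0$ then $\Pi a=0$ by the
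lemma. Finally, every section of $H_k(W)$ is represented by a cycle $z$, and
$z-\Pi z=G\delta dz=\delta Gdz$, so $\Pi z$ is a harmonic representative.
\end{proof}

If $a$ is harmonic then $\delta da=\Lap a=0$, so $da$ is a cycle. We may
therefore define
\begin{equation}\label{defs}
\cD[a]=[da],\qquad [a]\cupp[b]=[\Pi(a\wedge b)]\qquad
(a,b\text{ harmonic}).
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
\textsl{Naturality and symbols.} By Proposition~\ref{hodge}, the
definitions~\eqref{defs} involve only $d$, $\delta$ and $\wedge$, which are
natural. Identify $H$ with the orthogonal complement of $B$ in $Z$, and let
$\repr\colon H\to C$ and $\proj\colon C\to H$ be the inclusion and the orthogonal
projection. If $a$ is the harmonic representative of $\alpha$, the function
$a-\repr\alpha$ has values in $B$, so $a=\Pi\repr\alpha$ by Lemma~\ref{poly}.
Thus
\begin{equation}\label{univ}
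\cD\alpha=\proj d\,\Pi\repr\alpha,\qquad
\alpha\cupp\beta=\proj\Pi(\Pi\repr\alpha\wedge\Pi\repr\beta).
\end{equation}
By~\eqref{d} and the product rule, these are universal differential operators.

\smallskip
\textsl{Twistors.} A twistor $a$ satisfies $da=0$ and $\delta a=0$, so it is
harmonic. Hence $\cD_0[a]=0$, and $[a]$ determines $a$. If $a$ and $b$ are
twistors then so is $a\wedge b$, and therefore $[a]\cupp[b]=[a\wedge b]$.

\smallskip
\textsl{Cohomology.} From now on let $M$ be flat. Then $d^2=0$, so $d$ commutes
with $\Lap$, $\Pi$ and $G$. Hence $(\cH,d)$ is a subcomplex of $(\Omega,d)$, and
$a\mapsto[a]$ identifies it with the sequence in~(i). With $Q=\delta G$,
equation~\eqref{green} reads
\begin{equation}\label{htpy}
\id-\Pi=dQ+Qd,
\end{equation}
so the inclusion $\cH\to\Omega$ is a homotopy equivalence, over $M$ and over each
open subset. The rest of~(i) now follows from the Poincar\'e lemma and the deRham
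theorem for the flat bundle $W$.

\smallskip
\textsl{Leibniz rule.} If $a$ and $b$ are harmonic then so are $da$ and $db$, and
the required identity is
\[
d\,\Pi(a\wedge b)=\Pi(da\wedge b)+(-1)^k\Pi(a\wedge db),
\]
which holds because $d\Pi=\Pi d$. If $a$ and $b$ are also closed, then
$\Pi(a\wedge b)$ is cohomologous to $a\wedge b$ by~\eqref{htpy}, so $\cupp$
induces the cup product.

\smallskip
\textsl{Nontriviality.} Let $k+\ell\leq n$. As the operators are local, we may
assume that $M=\R^n$, so that the bundles $W_i$ are trivialized by twistors.
Choose twistors $w_1,w_2$ with $\phi(w_1\otimes w_2)\neq0$ and a compactly
supported function $\rho$ on $\R$ with integral one. Put
$\omega_i=\rho(x_i)\,dx_i$ and consider the closed forms
\[
a=\omega_1\wedge\cdots\wedge\omega_k\otimes w_1,\qquad
b=\omega_{k+1}\wedge\cdots\wedge\omega_{k+\ell}\otimes w_2.
\]
Apply~\eqref{htpy} to $a$, to $b$ and to $\Pi a\wedge\Pi b$. Since differential
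operators do not enlarge supports, we get
$\Pi(\Pi a\wedge\Pi b)=a\wedge b+dc$ with $c$ supported in
$\supp a\cap\supp b$. This set meets $\R^{k+\ell}\times\{0\}$ in a compact set,
so by Stokes' theorem the integral of $\Pi(\Pi a\wedge\Pi b)$ over
$\R^{k+\ell}\times\{0\}$ is $\phi(w_1\otimes w_2)\neq0$. Hence
$[\Pi a]\cupp[\Pi b]\neq0$.
\end{proof}

\begin{rem}
The operators~\eqref{defs} coincide with those built from $d^\eta$ in~\cite{CD},
on curved as well as flat geometries. Indeed the representative of a homology
class used there is the harmonic one, and the projection to homology used there
vanishes on $\Lap\Omega$ and sends a cycle to its class
(see~\cite[Proposition 5.5]{CD}). By Proposition~\ref{hodge} that projection is
$s\mapsto[\Pi s]$.
\end{rem}

\section{Curvature corrections}\label{curv}

We return to an arbitrary geometry, keep the notation $Q=\delta G$, and put
$R=d^2$. The curvature terms of~\cite[Propositions 5.6, 5.7]{CD} are obtained as
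follows.

\begin{prop}[\textsl{Composition and Leibniz rule}]\label{defect}
Let $a$ and $b$ be harmonic, with $a$ of degree $k$. Then $\Pi da=da-QRa$,
$\cD^2[a]=[\Pi Ra]$, and
\begin{multline*}
\cD([a]\cupp[b])-(\cD[a])\cupp[b]-(-1)^k[a]\cupp(\cD[b])\\
=\bigl[\Pi\bigl(QRa\wedge b+(-1)^ka\wedge QRb-RQ(a\wedge b)\bigr)\bigr].
\end{multline*}
\end{prop}
\begin{proof}
Since $\delta da=0$, we have $(\id-\Pi)da=G\Lap da=QRa$. Next,
$\Pi d\delta=\Pi\Lap-\Pi\delta d=0$, so~\eqref{green} gives
$\Pi d\Pi=\Pi d-\Pi RQ$. Apply this to $da$, noting that $Qda=0$, to get the
second formula. Apply it to $a\wedge b$, and substitute $da=\Pi da+QRa$ and
$db=\Pi db+QRb$, to get the third.
\end{proof}

\subsection*{Twistor operators}
Let $a$ be a harmonic section of $W$. By the proposition, $\cD_0[a]=0$ if and only
if $da=QRa$. The twistors are thus exactly those solutions for which $QRa=0$.

This last condition is not automatic. Suppose that $\m$ is not abelian, and
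take the geometry~\eqref{model} with $M=\m$ and $\omega=dx$. For the trivial
module $\W=\R$, every function is harmonic, $H_0=\R$ and
$H_1=\m^*/[\m^*,\m^*]$. Hence $\cD_0f$ is the restriction of $df$ to the constant
distribution annihilated by $[\m^*,\m^*]$. Its kernel is infinite dimensional,
whereas the twistors are the constants. No other choice of $\cD_0$ would help,
since a first order operator on functions which kills constants is determined by
its symbol.

The same failure occurs for regular normal geometries. In conformal geometry with
$\W=\g$, the kernel of $\cD_0$ consists of the conformal vector fields, and such
a field comes from a twistor only if its contraction with the Cartan curvature
vanishes~\cite[\S3]{Cap}. On $S^2\times S^2$ the curvature is nonzero and the
Killing fields span every tangent space, so not all of them come from twistors.

\subsection*{Regular geometries}
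A geometry is \emph{regular} if every component of $\kappa(e_i,e_j)$ has weight
less than the sum of the weights of $e_i$ and $e_j$. This includes the
torsion-free geometries, and all geometries with $\m$ abelian.

\begin{prop}\label{reg}
On a regular geometry, $\cupp$ is nonzero whenever $k+\ell\leq n$.
\end{prop}
\begin{proof}
Give $\nabla_\xi$ the weight of $\xi$, and give scalar functions weight zero. The
weight of a term $A_{IJ}(\nabla_I\alpha,\nabla_J\beta)$ is then that of the map
$A_{IJ}$ plus those of the derivatives, and every term in~\eqref{univ} has weight
zero. Use~\eqref{ricci} to put all words in nondecreasing order. After each
exchange, move the scalar coefficients to the left, and remove any vertical
derivative by commuting it to the right and applying~\eqref{vert}. By regularity
the terms containing $\kappa$ have negative weight, and letting some $\nabla_i$
fall on a coefficient lowers the weight further. All other steps preserve the
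weight and do not depend on the geometry.

The weight zero part of the ordered formula is therefore the ordered formula of a
flat geometry, and this is nonzero by section~\ref{bgg}. It remains to note that
any finite number of ordered derivatives $\nabla_I\alpha$ and $\nabla_J\beta$ can
be prescribed at a point $u\in\cG$. Indeed they are the partial derivatives at
$u$ along the local section of $\cG$ obtained by flowing from $u$ along
$\eta^{-1}(e_1),\ldots,\eta^{-1}(e_n)$ in turn.
\end{proof}

\end{document}
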